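\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conbod}{\mathcal{K}^n}
\newcommand{\vol}{\text{\rm Vol}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Petty's projection inequality for measures and outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang's projection inequality has been extended to large classes of measures, while its counterpart, Petty's inequality, is known to fail for general measures. We show that a measure with continuous density satisfies Petty's inequality with the classical constant if, and only if, the density is convex. For quasi-convex densities the inequality holds with an additional factor $2$, which is optimal. The latter result comes from a sharp Wulff inequality outside an arbitrary convex set, valid for every surface tension and every adhesion energy. It contains the relative isoperimetric inequality of Choe, Ghomi and Ritor\'e and its recent capillary version, and it yields an affine invariant strengthening of the former, whose extremal sets are half-ellipsoids. As an application, we obtain sharp affine Sobolev inequalities for quasi-convex weights.
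\end{abstract}

\section{Introduction}
We work in $\R^n$, $n\geq 2$, with inner product $\langle x,y\rangle$, Euclidean norm $|x|$, unit ball $B_2^n$ and unit sphere $\s^{n-1}$. Volume is written $\vol_n$, and $\kappa_n=\vol_n(B_2^n)$. The class $\conbod$ consists of the convex bodies, that is, the compact convex sets with nonempty interior. A set $K$ is symmetric if $K=-K$. A compact convex set $K$ has support function $h_K(x)=\max_{y\in K}\langle x,y\rangle$ and polar $K^\circ=\{h_K\leq 1\}$. The \textbf{projection body} of $K\in\conbod$ is given by
$$h_{\Pi K}(\theta)=\frac12\int_{\partial K}|\langle\theta,n_K\rangle|\dH,$$
where $n_K$ is the outer unit normal, and $\Pi^\circ K$ is its polar. The inequalities of Zhang \cite{Zh1} and Petty \cite{Pe} read
\begin{equation}\label{e:classical}
\frac{1}{n^n}\binom{2n}{n}\leq \vol_n(K)^{n-1}\vol_n(\Pi^\circ K)\leq P_n:=\left(\frac{\kappa_n}{\kappa_{n-1}}\right)^n.
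\end{equation}
Simplices are extremal on the left and ellipsoids on the right. \textbf{Petty's inequality} implies the isoperimetric inequality, and its extension to non-convex sets is the affine Sobolev inequality \cite{Zh2}. The sharp lower bound for symmetric bodies was found only recently, by Li and Huang \cite{LH}.

Let $\mu$ be a measure with density $\phi\geq 0$. Building on work of Livshyts \cite{Liv}, Langharst, Roysdon and Zvavitch \cite{LRZ} studied the body $\Pi_\mu K$ and the quantity $Pe(\mu,K)$ defined by
\begin{equation}\label{e:Pe}
h_{\Pi_\mu K}(\theta)=\frac12\int_{\partial K}|\langle\theta,n_K\rangle|\,\phi\dH,\qquad Pe(\mu,K)=\frac{\mu(K)^n\,\vol_n(\Pi_\mu^\circ K)}{\vol_n(K)}.
\end{equation}
For Lebesgue measure, $Pe$ is the middle term of \eqref{e:classical}. They extended the left-hand side of \eqref{e:classical} to measures with various concavity properties, with $\Pi_\mu K$ suitably translated. They also showed by an example \cite[Section 4]{LRZ} that $Pe(\mu,\cdot)$ can be unbounded. This leaves the question of which measures satisfy the right-hand side of \eqref{e:classical}.

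The question leads to a problem that involves no measure. If $\phi$ is the characteristic function of the complement of a closed convex set $D$, then only the part of the boundary outside $D$ is counted. Choe, Ghomi and Ritor\'e \cite{CGR} proved that a set $E\subset\R^n\setminus D$ satisfies the \textbf{relative isoperimetric inequality}
\begin{equation}\label{e:CGR}
\mathcal{H}^{n-1}(\partial E\setminus D)\geq n\left(\frac{\kappa_n}{2}\right)^{1/n}\vol_n(E)^{\frac{n-1}{n}},
\end{equation}
so that no convex obstacle does better than a half-space. Fusco and Morini \cite{FM} settled the case of equality for non-smooth $D$. Liu, Wang and Weng \cite{LWW} gave a proof by the Aleksandrov--Bakelman--Pucci method. Fusco, Julin, Morini and Pratelli \cite{FJMP} extended \eqref{e:CGR} to the capillary energy, in which the wetted part of $\partial D$ is charged at a constant rate. These proofs rest on estimates for normal cones that use the rotational symmetry of the ball. A Petty-type inequality requires more, namely \eqref{e:CGR} for the anisotropic perimeter $\int h_Z(n_E)$ with $Z$ an arbitrary symmetric body. Over a flat obstacle this is the classical problem of Winterbottom \cite{Win}. For general convex obstacles in dimensions $n\geq3$, we know of no earlier proof for non-ellipsoidal $Z$.

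Our first main result, Theorem~\ref{t:wulff} in Section~\ref{s:wulff}, solves the anisotropic problem, without symmetry and with an arbitrary adhesion energy. Let $Z\in\conbod$, let $\beta:\s^{n-1}\to\R$ be continuous, and let
\begin{equation}\label{e:v}
v(Z,\beta)=\min_{u\in\s^{n-1}}\vol_n\big(\{z\in Z:\langle z,u\rangle\geq\beta(u)\}\big).
\end{equation}
Suppose that $0<v(Z,\beta)<\vol_n(Z)$. Then, for every nonempty closed convex $D$ and every bounded set $E\subset\R^n\setminus D$ of finite perimeter,
\begin{equation}\label{e:main}
\int_{\partial^*E\setminus D}h_Z(n_E)\dH-\int_{\partial^*E\cap D}\beta(-n_E)\dH\geq n\,v(Z,\beta)^{1/n}\,\vol_n(E)^{\frac{n-1}{n}}.
\end{equation}
For each $Z$ and $\beta$, equality is attained with $D$ a half-space. When $Z=B_2^n$ and $\beta$ is constant, \eqref{e:main} is the inequality of \cite{FJMP}, and for $\beta=0$ it is \eqref{e:CGR}. We do not determine all cases of equality in \eqref{e:main}.

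In Section~\ref{s:outside} we deduce Petty's inequality outside a convex set. If $\Pi(E;D)$ denotes the projection body formed from $\partial^*E\setminus D$ alone, then
$$\vol_n(E)^{n-1}\vol_n(\Pi^\circ(E;D))\leq 2P_n.$$
This inequality is affine invariant and implies \eqref{e:CGR}. When $D$ has nonempty interior, equality holds exactly for half-ellipsoids resting on a flat part of $\partial D$.

Section~\ref{s:measures} answers the question about measures. Theorem~\ref{t:convex}, our second main result, states that for continuous $\phi$,
$$Pe(\mu,K)\leq P_n\ \text{ for all } K\in\conbod\qquad\Longleftrightarrow\qquad \phi\text{ is convex}.$$
Equality holds precisely when $K$ is an ellipsoid and $\phi$ is affine on $K$. If $\phi$ merely has closed convex sublevel sets, Theorem~\ref{t:quasi} gives the sharp bound $Pe(\mu,K)\leq 2P_n$, and the factor $2$ disappears when $\phi$ is even and $K$ is symmetric. All these inequalities hold for non-convex sets as well. The isotropic case of the argument gives the sharp constant in a Hermite--Hadamard inequality for convex functions (Remark~\ref{r:HH}).

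The proofs rest on one construction, given in Section~\ref{s:lemmas}. In Gromov's proof of the isoperimetric inequality \cite{MS}, one transports $E$ onto $Z$ by a map $T$ and integrates $\dv T$. An obstacle or a density adds a term involving $\langle T,\nabla\Phi\rangle$, where $\Phi$ is the distance to $D$ or the density. Inside a convex cone, the boundary term has the right sign for the usual Brenier map \cite{FI}, but outside a convex set it need not. We therefore transport the \emph{gradient} $\nabla\Phi(x)$ rather than the point $x$, and use $T=\nabla\psi\circ\nabla\Phi$. Since $DT$ is a product of two positive semidefinite matrices, the arithmetic--geometric mean inequality still applies to it. To select the part of $Z$ that is used, we add an atom at the origin to the distribution of $\nabla\Phi$. The atom is matched with a \emph{convex} subset of $Z$, and the volume of this subset controls $\langle T,\nabla\Phi\rangle$ from below at almost every point. Compositions of gradient maps appear in the work of Alesker, Dar and Milman \cite{ADM}, and as optimal maps for Bregman costs \cite{CJ}. The passage from anisotropic to affine inequalities through centroid bodies is well known; see \cite{Lu,HJM}.

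Finally, in Section~\ref{s:sobolev} we prove sharp affine $L^p$ Sobolev inequalities for quasi-convex weights.

\section{Preliminaries}\label{s:prelim}
We refer to \cite{Sch} for convex geometry and to \cite{AFP} for sets of finite perimeter. A set $E\subset\R^n$ is called \textbf{admissible} if it is a bounded Borel set of positive volume and finite perimeter. Its reduced boundary is $\partial^*E$, its outer unit normal is $n_E$, and $E^1$ is the set of its points of density one. The Gauss--Green formula holds on $E$ for locally Lipschitz vector fields. The definitions \eqref{e:Pe} extend to admissible sets, with $\partial^*E$ in place of $\partial K$, and we write $S_{\mu,E}$ for the image under $n_E$ of the measure $\phi\,d\mathcal H^{n-1}$ on $\partial^*E$. If $\Pi_\mu E$ has empty interior, its polar has infinite volume.

We call $\phi:\R^n\to[0,\infty)$ \textbf{quasi-convex} if all the sets $\{\phi\leq t\}$ are closed and convex. Such a function is lower semicontinuous and locally bounded. Throughout, $\eta_\epsilon$ is a smooth, even, non-negative mollifier supported in $\epsilon B_2^n$.

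For $A\in GL_n$ and a continuous, positively $1$-homogeneous $F$, we have the change of variables formula
\begin{equation}\label{e:change}
\int_{\partial^*(AE)}F(n_{AE})\,\phi\dH=|\det A|\int_{\partial^*E}F(A^{-t}n_E)\,\phi\circ A\dH.
\end{equation}
Consequently, $Pe(\mu,E)$ does not change when an invertible affine map is applied to both the set and the density (compare \cite[Section 4]{LRZ}).

We use two standard facts on mass transport. For a convex function $\psi$, the symbol $\nabla^2\psi$ denotes the density of the absolutely continuous part of the distributional Hessian, which coincides almost everywhere with the Aleksandrov Hessian.

\begin{proposition}[Brenier \cite{Br}, McCann \cite{Mc}]\label{p:transport}
\leavevmode
\begin{enumerate}[(i)]
\item Let $Z\in\conbod$ and let $\nu$ be a compactly supported probability measure. There is a convex Lipschitz function $u$ on $\R^n$ such that $\nabla u$ pushes the uniform probability measure on $Z$ forward to $\nu$. The map $\nabla u$ is unique almost everywhere in $Z$.
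\item If $\psi$ is convex and $\nabla\psi$ pushes an integrable density $\rho_0$ forward to a density $\rho_1$, then $\rho_1(\nabla\psi)\det\nabla^2\psi=\rho_0$ almost everywhere on $\{\rho_0>0\}$.
\end{enumerate}
\end{proposition}

The next result is needed only for the equality case of Theorem~\ref{t:outside}.

\begin{proposition}[Fusco and Morini \cite{FM}]\label{p:FM}
Let $D$ be closed and convex with nonempty interior, and let $E\subset\R^n\setminus D$ be admissible. If equality holds in \eqref{e:CGR}, with $\partial^*E$ in place of $\partial E$, then, up to a null set, $E$ is a half-ball whose flat face lies in $\partial D$.
\end{proposition}

Now fix $p\geq1$, let $d\theta$ be the uniform probability measure on $\s^{n-1}$, and put $\alpha_p=\int|\theta_1|^pd\theta$. For a finite Borel measure $\sigma$ on $\s^{n-1}$, set
$$\|x\|_\sigma=\left(\int_{\s^{n-1}}|\langle x,u\rangle|^pd\sigma(u)\right)^{1/p},\qquad \mathcal E_p(\sigma)=\alpha_p^{-1/p}\left(\int_{\s^{n-1}}\|\theta\|_\sigma^{-n}d\theta\right)^{-1/n}.$$
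Jensen's inequality gives
\begin{equation}\label{e:jensen}
\mathcal E_p(\sigma)^p\leq\sigma(\s^{n-1}).
\end{equation}

\begin{lemma}\label{l:dual}
Let $b>0$, and suppose that $\int h_Z^p\,d\sigma\geq b^p$ for every symmetric $Z\in\conbod$ of volume $\kappa_n$. Then $\mathcal E_p(\sigma)\geq b$. If $\mathcal E_p(\sigma)=b$, then $\int h_Z^p\,d\sigma=b^p$ for some symmetric ellipsoid $Z$ of volume $\kappa_n$.
\end{lemma}
\begin{proof}
Testing the hypothesis on long, thin ellipsoids shows that $\sigma$ is not supported in a hyperplane. Hence $L=\{\|\cdot\|_\sigma\leq1\}$ is a symmetric convex body. Define $\Gamma_pL$ by $h_{\Gamma_pL}(u)^p=\vol_n(L)^{-1}\int_L|\langle x,u\rangle|^pdx$. By Fubini's theorem,
$$\int h_{\Gamma_pL}^p\,d\sigma=\frac{1}{\vol_n(L)}\int_L\|x\|_\sigma^p\,dx=\frac{n}{n+p}.$$
The $L_p$ Busemann--Petty centroid inequality \cite{LYZ1} states that
$$\vol_n(\Gamma_pL)^{p/n}\geq\frac{n\alpha_p}{n+p}\vol_n(L)^{p/n},$$
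with equality only if $L$, and therefore $\Gamma_pL$, is an ellipsoid. If $Z$ is the dilate of $\Gamma_pL$ of volume $\kappa_n$, we obtain
$$b^p\leq\int h_Z^p\,d\sigma\leq\frac{1}{\alpha_p}\left(\frac{\kappa_n}{\vol_n(L)}\right)^{p/n}=\mathcal E_p(\sigma)^p,$$
and both assertions follow.
\end{proof}

For $p=1$, let $\Pi\sigma$ be the set with support function $\frac12\|\cdot\|_\sigma$, so that $\Pi_\mu E=\Pi S_{\mu,E}$. As $\alpha_1=2\kappa_{n-1}/(n\kappa_n)$, we have
\begin{equation}\label{e:polar}
\vol_n(\Pi^\circ\sigma)=n^n\kappa_nP_n\,\mathcal E_1(\sigma)^{-n}.
\end{equation}
Thus Lemma~\ref{l:dual} says that, for $a>0$,
\begin{equation}\label{e:dual}
\int h_Z\,d\sigma\geq na\,\vol_n(Z)^{1/n}\ \text{ for all symmetric }Z\in\conbod\quad\Longrightarrow\quad a^n\,\vol_n(\Pi^\circ\sigma)\leq P_n,
\end{equation}
and equality on the right forces equality on the left for some ellipsoid $Z$.

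\section{Lemmas Concerning the Transport of a Gradient}\label{s:lemmas}
The following lemma provides the vector fields used in the rest of the paper.

\begin{lemma}\label{l:field}
Let $E$ be a bounded Borel set of positive volume, let $Z\in\conbod$, let $\Phi:\R^n\to\R$ be convex, and let $0<\tau\leq1$. Put $c=(\tau\vol_n(Z)/\vol_n(E))^{1/n}$. There is a Borel map $T:\R^n\to Z$ such that
\begin{equation}\label{e:div}
-\int_{\R^n}\langle T,\nabla g\rangle\,dx\geq nc\int_Eg\,dx
\end{equation}
for every compactly supported Lipschitz function $g\geq0$, and such that the following hold.
\begin{enumerate}[(a)]
\item If $\tau<1$, there is a convex body $C\subset Z$ with $\vol_n(C)\geq(1-\tau)\vol_n(Z)$ and $\langle T,\nabla\Phi\rangle\geq h_C(\nabla\Phi)$ almost everywhere.
\item If $\tau=1$, and $X$ and $W$ are random vectors that are uniform on $E$ and $Z$ respectively, with any joint distribution, then $\E\langle T(X),\nabla\Phi(X)\rangle\geq\E\langle W,\nabla\Phi(X)\rangle$.
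\item If $\tau=1$, the sets $E$ and $Z$ are symmetric and $\Phi$ is even, then $\langle T,\nabla\Phi\rangle\geq0$ almost everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1.} Assume first that $\Phi$ is smooth and $\nabla^2\Phi\geq\delta\,\mathrm{Id}$ for some $\delta>0$. Then $G=\nabla\Phi$ is a diffeomorphism of $\R^n$. The image under $G$ of the uniform probability measure on $E$ has a density $\rho$ with bounded support, and
\begin{equation}\label{e:rho}
\rho(G(x))\det\nabla^2\Phi(x)=\frac{\chi_E(x)}{\vol_n(E)}.
\end{equation}
Let $u$ be given by Proposition~\ref{p:transport}(i) for the measure $\nu=\tau\rho\,dy+(1-\tau)\delta_0$, and define
$$\psi(y)=\max_{z\in Z}\big(\langle z,y\rangle-u(z)\big).$$
The function $\psi$ is convex and Lipschitz. Its subdifferential $\partial\psi(y)$ is the set of points of $Z$ where the maximum is attained. In particular, $z\in\partial\psi(\nabla u(z))$ at every $z\in Z$ where $u$ is differentiable.

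Let $Z_0=\{z\in Z:\nabla u(z)=0\}$ and $Z_1=Z\setminus Z_0$. Then $\vol_n(Z_0)=(1-\tau)\vol_n(Z)$, and $\nabla u$ pushes $\chi_{Z_1}$ forward to the density $\tau\vol_n(Z)\rho$. Since $\psi$ is differentiable almost everywhere, $\nabla\psi(\nabla u(z))=z$ for almost every $z\in Z_1$. Hence $\nabla\psi$ pushes $\tau\vol_n(Z)\rho$ forward to $\chi_{Z_1}$, and Proposition~\ref{p:transport}(ii) gives
\begin{equation}\label{e:MA}
\det\nabla^2\psi\geq\tau\vol_n(Z)\,\rho\quad\text{almost everywhere.}
\end{equation}

Set $T=\nabla\psi\circ G$. This map is defined almost everywhere and takes values in $Z$. With $\psi_\epsilon=\psi\star\eta_\epsilon$, the smooth fields $T_\epsilon=\nabla\psi_\epsilon\circ G$ satisfy
$$\dv T_\epsilon=\tr\big(\nabla^2\psi_\epsilon(G)\,\nabla^2\Phi\big)\geq0.$$
As $\epsilon\to0$, we have $T_\epsilon\to T$ boundedly and almost everywhere, and $\nabla^2\psi_\epsilon\to\nabla^2\psi$ almost everywhere by the differentiation theorem for measures. Integration by parts and Fatou's lemma yield
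$$-\int\langle T,\nabla g\rangle\,dx\geq\int g\,\tr\big(\nabla^2\psi(G)\,\nabla^2\Phi\big)\,dx.$$
Positive semidefinite matrices $M,N$ satisfy $\tr(MN)\geq n(\det M\det N)^{1/n}$. By \eqref{e:rho} and \eqref{e:MA}, the trace in the last integral is therefore at least $nc\chi_E$. This proves \eqref{e:div}.

For (a), take $C=\partial\psi(0)$. This is a compact convex subset of $Z$ that contains $Z_0$. Monotonicity of the subdifferential gives $\langle\nabla\psi(y)-z,y\rangle\geq0$ for all $z\in C$, that is,
\begin{equation}\label{e:monotone}
\langle\nabla\psi(y),y\rangle\geq h_{\partial\psi(0)}(y).
\end{equation}
It remains to put $y=G(x)$.

For (b), note that $T(X)$ is uniform on $Z$ when $\tau=1$. Hence
$$\E\langle W,G(X)\rangle\leq\E u(W)+\E\psi(G(X))=\E u(T(X))+\E\psi(G(X))=\E\langle T(X),G(X)\rangle.$$

For (c), the measure $\nu$ is even, so $\nabla u$ is odd on $Z$ by uniqueness. Then $u$ is even on $Z$, the function $\psi$ is even, and $0\in\partial\psi(0)$. The claim follows from \eqref{e:monotone}.

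\emph{Step 2.} For general $\Phi$, apply Step 1 to $\Phi_j=\Phi\star\eta_{1/j}+|x|^2/j$, which is even if $\Phi$ is. This gives maps $T_j$ and, if $\tau<1$, bodies $C_j$. Along a subsequence, $T_j$ converges weak-$*$ in $L^\infty$ to a map $T$, and $C_j$ converges in the Hausdorff metric to some $C\subset Z$. The map $T$ takes values in $Z$ because $Z$ is closed and convex. It satisfies \eqref{e:div}, and $\vol_n(C)\geq(1-\tau)\vol_n(Z)$. Moreover, $\nabla\Phi_j\to\nabla\Phi$ in $L^1_{\mathrm{loc}}$. It follows that $\langle T_j,\nabla\Phi_j\rangle\to\langle T,\nabla\Phi\rangle$ weakly in $L^1_{\mathrm{loc}}$, and that $h_{C_j}(\nabla\Phi_j)\to h_C(\nabla\Phi)$ in $L^1_{\mathrm{loc}}$. So (a), (b) and (c) pass to the limit.
\end{proof}

The field $T$ need not have a trace on $\partial^*E$. The next lemma takes the place of the divergence theorem.

\begin{lemma}\label{l:green}
Let $Z\in\conbod$, and let $T:\R^n\to Z$ be a Borel map with $\dv T\geq m$ in the sense of distributions, where $m$ is a non-negative Radon measure. For every admissible $E$ and every locally Lipschitz $g\geq0$,
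$$\int_{E^1}g\,dm+\int_E\langle T,\nabla g\rangle\,dx\leq\int_{\partial^*E}g\,h_Z(n_E)\dH.$$
\end{lemma}
\begin{proof}
Let $w_\epsilon=\chi_E\star\eta_\epsilon$. By mollification, the hypothesis may be tested on the compactly supported Lipschitz function $gw_\epsilon$. This gives
$$\int gw_\epsilon\,dm+\int w_\epsilon\langle T,\nabla g\rangle\,dx\leq\int g\,\langle T,-\nabla w_\epsilon\rangle\,dx.$$
We have $-\nabla w_\epsilon(x)=\int_{\partial^*E}\eta_\epsilon(x-y)n_E(y)\dH(y)$ and $\langle T(x),n_E(y)\rangle\leq h_Z(n_E(y))$. Hence the right-hand side is at most $\int_{\partial^*E}(g\star\eta_\epsilon)h_Z(n_E)\dH$. Let $\epsilon\to0$. Then $g\star\eta_\epsilon\to g$ locally uniformly, $w_\epsilon\to\chi_E$ in $L^1$, and $w_\epsilon\to1$ at every point of $E^1$. Fatou's lemma, applied to the first term, completes the proof.
\end{proof}

In particular, when $E$ is admissible, the field of Lemma~\ref{l:field} satisfies
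\begin{equation}\label{e:key}
nc\int_Eg\,dx+\int_E\langle T,\nabla g\rangle\,dx\leq\int_{\partial^*E}g\,h_Z(n_E)\dH
\end{equation}
for every locally Lipschitz $g\geq0$.

\section{Generalizations of Wulff's Inequality}\label{s:wulff}
Recall that $v(Z,\beta)$ was defined in \eqref{e:v}.

\begin{theorem}[Wulff's Inequality Outside a Convex Set]\label{t:wulff}
Let $Z\in\conbod$ and let $\beta:\s^{n-1}\to\R$ be continuous, with $0<v(Z,\beta)<\vol_n(Z)$. Let $D\subset\R^n$ be nonempty, closed and convex, and let $E\subset\R^n\setminus D$ be admissible. Then
$$\int_{\partial^*E\setminus D}h_Z(n_E)\dH-\int_{\partial^*E\cap D}\beta(-n_E)\dH\geq n\,v(Z,\beta)^{1/n}\,\vol_n(E)^{\frac{n-1}{n}}.$$
Equality holds for $D=\{\langle\cdot,u\rangle\leq\beta(u)\}$ and $E=Z\setminus D$, where $u$ attains the minimum in \eqref{e:v}.
\end{theorem}
\begin{proof}
Write $v=v(Z,\beta)$. The distance function $\Phi(x)=\mathrm{dist}(x,D)$ is convex. Apply Lemma~\ref{l:field} with this $\Phi$ and $\tau=v/\vol_n(Z)$, and let $T$ and $C$ be as in part (a). Then $\vol_n(Z\setminus C)\leq v$.

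We claim that $h_C\geq\beta$ on $\s^{n-1}$. Suppose that $h_C(u)<\beta(u)$ for some $u$. The cap $Z\cap\{\langle\cdot,u\rangle\geq\beta(u)\}$ has volume at least $v>0$. As $Z$ has points on both sides of the slab $\{h_C(u)<\langle\cdot,u\rangle<\beta(u)\}$, it meets the slab in a set of positive volume. The cap and the slab are disjoint from each other and from $C$. Hence $\vol_n(Z\setminus C)>v$, a contradiction.

Let $g_\epsilon=\min\{\Phi/\epsilon,1\}$. As $\epsilon\to0$, these functions increase pointwise to $\chi_{\R^n\setminus D}$. Almost everywhere, $\nabla g_\epsilon$ is a non-negative multiple of $\nabla\Phi$. So, for any Lipschitz map $\xi:\R^n\to C$,
$$\langle T,\nabla g_\epsilon\rangle\geq h_C(\nabla g_\epsilon)\geq\langle\xi,\nabla g_\epsilon\rangle.$$
Two applications of the Gauss--Green formula show that
\begin{align*}
\int_E\langle\xi,\nabla g_\epsilon\rangle\,dx&=\int_{\partial^*E}g_\epsilon\langle\xi,n_E\rangle\dH-\int_Eg_\epsilon\dv\xi\,dx\\
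&\longrightarrow\int_{\partial^*E\setminus D}\langle\xi,n_E\rangle\dH-\int_E\dv\xi\,dx=\int_{\partial^*E\cap D}\langle\xi,-n_E\rangle\dH.
\end{align*}
Using \eqref{e:key} with $g=g_\epsilon$ and letting $\epsilon\to0$, we obtain
$$nc\,\vol_n(E)+\int_{\partial^*E\cap D}\langle\xi,-n_E\rangle\dH\leq\int_{\partial^*E\setminus D}h_Z(n_E)\dH.$$
Choose a Borel map $\xi_0:\partial^*E\to C$ with $\langle\xi_0,-n_E\rangle=h_C(-n_E)$. It is a limit in $L^1(\partial^*E,\mathcal H^{n-1})$ of smooth, compactly supported maps on $\R^n$. Composing these with the nearest point projection onto $C$ gives Lipschitz maps into $C$ with the same limit. We may therefore replace $\langle\xi,-n_E\rangle$ by $h_C(-n_E)$, which is at least $\beta(-n_E)$. Since $c\,\vol_n(E)=v^{1/n}\vol_n(E)^{(n-1)/n}$, the inequality follows.

For the stated $D$ and $E$, we have $\langle x,n_E\rangle=h_Z(n_E)$ on $\partial^*E\setminus D$ and $\langle x,n_E\rangle=-\beta(-n_E)$ on $\partial^*E\cap D$. By the divergence theorem, the left-hand side equals $n\vol_n(E)=nv$, and so does the right-hand side.
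\end{proof}

We next apply the construction to a convex density, which now plays the role of $\Phi$.

\begin{theorem}[Wulff's Inequality for Convex Densities]\label{t:wulffconvex}
Let $\mu$ have convex density $\phi:\R^n\to[0,\infty)$, and let $Z\in\conbod$ have its centroid at the origin. For every admissible $E$,
\begin{equation}\label{e:wulffconvex}
\int_{\partial^*E}h_Z(n_E)\,\phi\dH\geq n\left(\frac{\vol_n(Z)}{\vol_n(E)}\right)^{1/n}\mu(E).
\end{equation}
If $E$ is a convex body with $\mu(E)>0$, equality holds if, and only if, $E$ is homothetic to $Z$ and $\phi$ is affine on $E$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:field} with $\Phi=\phi$ and $\tau=1$. Part (b), with $X$ and $W$ independent, gives $\int_E\langle T,\nabla\phi\rangle\,dx\geq0$, because $\E W=0$. Now \eqref{e:wulffconvex} follows from \eqref{e:key} with $g=\phi$.

Suppose that $E$ is a convex body, $\mu(E)>0$, and equality holds. Put $Y=\nabla\phi(X)$. By \eqref{e:key} and part (b), $\E\langle W,Y\rangle\leq0$ for every joint distribution of $X$ and $W$. Assume that $Y$ is not almost surely constant. Then there is an event $A$, determined by $X$ and of probability $s\in(0,1)$, such that $y=\E[Y|A]-\E[Y|A^c]\neq0$. Let $Z'=Z\cap\{\langle\cdot,y\rangle\geq t\}$ be the cap of volume $s\vol_n(Z)$. Its centroid $z'$ satisfies $\langle z',y\rangle>0$. Given $X$, let $W$ be uniform on $Z'$ if $A$ occurs, and uniform on $Z\setminus Z'$ otherwise. Then $W$ is uniform on $Z$ and $\E\langle W,Y\rangle=s\langle z',y\rangle>0$, a contradiction. Hence $\phi$ is affine on $E$, and it is positive in the interior of $E$.

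Now repeat Step 1 of the proof of Lemma~\ref{l:field} with $\Phi=|x|^2/2$ and $\tau=1$. The field $T=\nabla\psi$ maps the uniform distribution on $E$ to that on $Z$. Since $\nabla\phi$ is constant on $E$, we have $\int_E\langle T,\nabla\phi\rangle\,dx=0$. The distributional Laplacian $m=\Delta\psi$ satisfies $m\geq nc\,dx$ on $E$. By Lemma~\ref{l:green} and the assumed equality, $\int_{\mathrm{int}(E)}\phi\,dm\leq nc\,\mu(E)$. Thus $\Delta\psi=nc$ in the interior of $E$, and so $\psi$ is smooth there. Since also $\det\nabla^2\psi\geq c^n$, we get $\nabla^2\psi=c\,\mathrm{Id}$. Therefore $Z$ is a translate of $cE$.

Conversely, suppose that $Z=c(E-x_0)$ and that $\phi$ is affine on $E$. Then $x_0$ is the centroid of $E$, and the divergence theorem for the field $c\,\phi(x)(x-x_0)$ gives equality.
\end{proof}

\begin{remark}\label{r:HH}
For $Z=B_2^n$, Theorem~\ref{t:wulffconvex} is the Hermite--Hadamard inequality
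$$\int_E\phi\,dx\leq\frac{\vol_n(E)^{1/n}}{n\kappa_n^{1/n}}\int_{\partial^*E}\phi\dH$$
for non-negative convex $\phi$, with the best possible constant. Inequalities of this form with larger constants, for the wider class of subharmonic functions on convex domains, appear in \cite{St,LS,Be}.
\end{remark}

For symmetric $Z$ we record the following consequence.

\begin{corollary}\label{c:sym}
Let $Z\in\conbod$ be symmetric, let $D$ be closed and convex, possibly empty, and let $E$ be admissible. Then
$$\int_{\partial^*E\setminus D}h_Z(n_E)\dH\geq n\left(\frac{\vol_n(Z)}{k}\right)^{1/n}\vol_n(E\setminus D)^{\frac{n-1}{n}}$$
with $k=2$. If $D$ and $E$ are symmetric, the same holds with $k=1$.
\end{corollary}
\begin{proof}
For empty $D$, use Theorem~\ref{t:wulffconvex} with $\phi=1$. Let $D$ be nonempty. The set $E\setminus D$ has finite perimeter, and outside $D$ it has the same reduced boundary and normal as $E$. So we may assume that $E\cap D=\emptyset$, the case $\vol_n(E\setminus D)=0$ being trivial. Since $v(Z,0)=\vol_n(Z)/2$, the first claim is Theorem~\ref{t:wulff} with $\beta=0$. For the second, $\Phi=\mathrm{dist}(\cdot,D)$ is even. Lemma~\ref{l:field}(c) then gives $\langle T,\nabla g_\epsilon\rangle\geq0$ for $g_\epsilon=\min\{\Phi/\epsilon,1\}$, and we let $\epsilon\to0$ in \eqref{e:key}.
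\end{proof}

\section{Petty's Inequality Outside a Convex Set}\label{s:outside}
For a closed convex set $D$ and an admissible set $E\subset\R^n\setminus D$, define the \textbf{relative projection body} $\Pi(E;D)$ by
$$h_{\Pi(E;D)}(\theta)=\frac12\int_{\partial^*E\setminus D}|\langle\theta,n_E\rangle|\dH.$$
A half-ellipsoid is the intersection of an ellipsoid with a half-space whose boundary passes through the center of the ellipsoid.

\begin{theorem}[Petty's Inequality Outside a Convex Set]\label{t:outside}
Let $D$ be closed and convex, and let $E\subset\R^n\setminus D$ be admissible. Then
\begin{equation}\label{e:outside}
\vol_n(E)^{n-1}\vol_n(\Pi^\circ(E;D))\leq2P_n.
\end{equation}
If $D$ has nonempty interior, equality holds if, and only if, $E$ is, up to a null set, a half-ellipsoid whose flat face lies in $\partial D$. If $D$ and $E$ are symmetric, the factor $2$ can be omitted.
\end{theorem}
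\begin{proof}
Let $\sigma$ be the image under $n_E$ of $\mathcal H^{n-1}$ restricted to $\partial^*E\setminus D$. By Corollary~\ref{c:sym}, the hypothesis of \eqref{e:dual} holds with $a^n=\vol_n(E)^{n-1}/k$. This proves both inequalities.

If equality holds in \eqref{e:outside}, then there is equality in Corollary~\ref{c:sym}, with $k=2$, for some ellipsoid $Z=AB_2^n$. By \eqref{e:change}, the pair $(A^{-1}E,A^{-1}D)$ gives equality in \eqref{e:CGR}, and Proposition~\ref{p:FM} applies. For the converse we may assume, by affine invariance, that $E$ is half of $B_2^n$. As $D$ is convex, contains the flat face of $E$ and does not meet $E$, it lies in the opposite closed half-space. Thus $\partial^*E\setminus D$ is a hemisphere and $\Pi(E;D)=\frac12\Pi B_2^n$. The left-hand side of \eqref{e:outside} is then $2^{1-n}2^nP_n=2P_n$.
\end{proof}

Combining \eqref{e:outside} with \eqref{e:jensen} and \eqref{e:polar} returns \eqref{e:CGR}.

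\section{Petty's Inequality for Measures}\label{s:measures}
We now identify the measures for which the right-hand side of \eqref{e:classical} remains true.

\begin{theorem}[Petty's Inequality for Measures]\label{t:convex}
Let $\mu$ have continuous density $\phi:\R^n\to[0,\infty)$. The following are equivalent:
\begin{enumerate}
\item $\phi$ is convex.
\item $Pe(\mu,E)\leq P_n$ for every admissible $E$ with $\mu(E)>0$.
\item $Pe(\mu,K)\leq P_n$ for every ellipsoid $K$ with $\mu(K)>0$.
\end{enumerate}
If $\phi$ is convex and $K\in\conbod$ has $\mu(K)>0$, then $Pe(\mu,K)=P_n$ if, and only if, $K$ is an ellipsoid and $\phi$ is affine on $K$.
\end{theorem}
\begin{proof}
Let $\phi$ be convex. By Theorem~\ref{t:wulffconvex}, the hypothesis of \eqref{e:dual} holds for $\sigma=S_{\mu,E}$ and $a=\mu(E)\vol_n(E)^{-1/n}$. Hence 1 implies 2, and 2 clearly implies 3.

If $Pe(\mu,K)=P_n$, there is equality in \eqref{e:wulffconvex} for some ellipsoid $Z$. So $K$ is an ellipsoid and $\phi$ is affine on $K$. Conversely, let $K$ be an ellipsoid with center $x_0$, and let $\phi$ be affine on $K$. Reflection in $x_0$ shows that $\Pi_\mu K=\phi(x_0)\Pi K$ and $\mu(K)=\phi(x_0)\vol_n(K)$, whence $Pe(\mu,K)=P_n$.

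It remains to show that 3 implies 1. By \eqref{e:jensen} and \eqref{e:polar}, if $\mu(B_2^n)>0$ then
\begin{equation}\label{e:ball}
Pe(\mu,B_2^n)\geq P_n\left(\frac{n\,\mu(B_2^n)}{\int_{\s^{n-1}}\phi\dH}\right)^n.
\end{equation}
Together with the affine invariance of $Pe$, statement 3 therefore gives
\begin{equation}\label{e:mean}
\int_{\s^{n-1}}\phi(x+A\theta)\,d\theta\geq\frac{1}{\kappa_n}\int_{B_2^n}\phi(x+Ay)\,dy\qquad\text{for all }x\in\R^n,\ A\in GL_n.
\end{equation}
(This is trivial when the right-hand side vanishes.) The condition \eqref{e:mean} is linear in $\phi$ and invariant under translations, so it also holds for $\phi_\epsilon=\phi\star\eta_\epsilon$. Replace $A$ by $tA$ and expand to second order as $t\to0$. This yields
$$\left(\frac1n-\frac1{n+2}\right)\tr\big(A^t\,\nabla^2\phi_\epsilon(x)\,A\big)\geq0.$$
Letting $A$ tend to a matrix of rank one, we see that $\nabla^2\phi_\epsilon(x)$ is positive semidefinite. Thus every $\phi_\epsilon$ is convex, and so is $\phi$.
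\end{proof}

A much larger class of densities is allowed at the price of a factor $2$. It contains, for instance, every continuous non-decreasing function of a norm.

\begin{theorem}[Petty's Inequality for Quasi-Convex Densities]\label{t:quasi}
Let $\mu$ have quasi-convex density $\phi$, and let $E$ be admissible with $\mu(E)>0$. Then
$$Pe(\mu,E)\leq\left(\int_E\phi^{\frac{n}{n-1}}dx\right)^{n-1}\vol_n(\Pi_\mu^\circ E)\leq kP_n$$
with $k=2$. If $\phi$ is even and $E$ is symmetric, the same holds with $k=1$. Both constants are attained by convex bodies.
\end{theorem}
\begin{proof}
The first inequality is H\"older's. For the second, let $D_t=\{\phi\leq t\}$, so that $\phi=\int_0^\infty\chi_{\R^n\setminus D_t}\,dt$ at every point. For symmetric $Z\in\conbod$, Corollary~\ref{c:sym} and Minkowski's integral inequality give
\begin{align*}
\int h_Z\,dS_{\mu,E}&=\int_0^\infty\int_{\partial^*E\setminus D_t}h_Z(n_E)\dH\,dt\\
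&\geq n\left(\frac{\vol_n(Z)}{k}\right)^{1/n}\int_0^\infty\vol_n(E\setminus D_t)^{\frac{n-1}{n}}dt
\geq n\left(\frac{\vol_n(Z)}{k}\right)^{1/n}\left(\int_E\phi^{\frac{n}{n-1}}dx\right)^{\frac{n-1}{n}}.
\end{align*}
Now apply \eqref{e:dual}. The constant $k=1$ is attained by $\phi=1$ and $E=B_2^n$. The constant $k=2$ is attained by $\phi=\chi_{\{x_1>0\}}$ and $E=B_2^n\cap\{x_1\geq0\}$, as computed in the proof of Theorem~\ref{t:outside}.
\end{proof}

\begin{remark}
The Gaussian measure $\gamma_n$ satisfies no inequality of this kind, since \eqref{e:ball}, rescaled, shows that $Pe(\gamma_n,RB_2^n)\to\infty$ as $R\to\infty$. Also, $\Pi_\mu K$ cannot be replaced by the translate used in the Zhang-type inequalities of \cite{LRZ}, whose support function is $\int_{\partial K}\max\{-\langle\theta,n_K\rangle,0\}\,\phi\dH$. For $\phi(x)=\max\{x_1,0\}$ and $K=B_2^n\cap\{x_1\geq0\}$, this function vanishes at $\theta=e_1$, so the polar of the translate has infinite volume.
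\end{remark}

\section{An Application to Affine Sobolev Inequalities}\label{s:sobolev}
We begin with a rearrangement inequality. Given Corollary~\ref{c:sym}, its proof follows the classical argument of Talenti \cite{Ta}.

\begin{proposition}\label{p:PS}
Let $p\geq1$, let $D$ be closed and convex, put $\Omega=\R^n\setminus D$, and let $f\in C_c^\infty(\R^n)$. Let $k=2$, or $k=1$ if $D$ is symmetric and $f$ is even. Let $f^\star$ be the radial, non-increasing function with $\vol_n(\{f^\star>t\})=k\,\vol_n(\Omega\cap\{|f|>t\})$ for all $t>0$. Then $f^\star$ is Lipschitz, and for every symmetric $Z\in\conbod$ of volume $\kappa_n$,
$$\int_\Omega h_Z(\nabla f)^p\,dx\geq\frac1k\int_{\R^n}|\nabla f^\star|^p\,dx.$$
\end{proposition}
\begin{proof}
Let $r(t)$ be the radius of the ball $\{f^\star>t\}$, and put $\Sigma_t=\Omega\cap\{|f|=t\}$. Almost every $t>0$ is a regular value of $|f|$. For almost every $t$ with $r(t)>0$, Corollary~\ref{c:sym} and the coarea formula give, respectively,
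$$I(t):=\int_{\Sigma_t}\frac{h_Z(\nabla f)}{|\nabla f|}\dH\geq\frac{n\kappa_nr(t)^{n-1}}{k},\qquad J(t):=\int_{\Sigma_t}\frac{\dH}{|\nabla f|}\leq\frac{n\kappa_nr(t)^{n-1}}{k}\,|r'(t)|.$$
With $M=\max h_Z(\nabla f)$ we have $I\leq MJ$, so $|r'|\geq1/M$ almost everywhere on $\{r>0\}$. As $r$ is non-increasing, $f^\star$ is $M$-Lipschitz, and $|\nabla f^\star|=1/|r'(t)|$ on $\{f^\star=t\}$ for almost every such $t$. By H\"older's inequality,
$$\int_{\Sigma_t}\frac{h_Z(\nabla f)^p}{|\nabla f|}\dH\geq I^pJ^{1-p}\geq\frac{n\kappa_nr^{n-1}}{k}\,|r'|^{1-p}=\frac1k\int_{\{f^\star=t\}}|\nabla f^\star|^{p-1}\dH.$$
Integrating in $t$ and using the coarea formula once more proves the claim.
\end{proof}

For $1\leq p<n$, let $p^*=np/(n-p)$, and let $S_{n,p}$ be the best constant in the Sobolev inequality $\|\nabla g\|_p\geq S_{n,p}\|g\|_{p^*}$; see \cite{Ta}. Define the affine energy of $f$ with respect to $\mu$ by
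$$\mathcal E_{p,\mu}(f)=\alpha_p^{-1/p}\left(\int_{\s^{n-1}}\left(\int_{\R^n}|\langle\theta,\nabla f\rangle|^pd\mu\right)^{-n/p}d\theta\right)^{-1/n}.$$
For Lebesgue measure, the next theorem with $k=1$ holds for all $f$, and is due to Zhang \cite{Zh2} and to Lutwak, Yang and Zhang \cite{LYZ2}. Sharp affine inequalities for certain homogeneous weights on cones, with different exponents, were obtained in \cite{HJM2}.

\begin{theorem}[Affine Sobolev Inequality for Quasi-Convex Densities]\label{t:sobolev}
Let $1\leq p<n$ and let $\mu$ have quasi-convex density $\phi$. For every $f\in C_c^\infty(\R^n)$,
$$\left(\int_{\R^n}|\nabla f|^pd\mu\right)^{1/p}\geq\mathcal E_{p,\mu}(f)\geq k^{-1/n}S_{n,p}\,\big\|\phi^{1/p}f\big\|_{p^*}$$
with $k=2$. If $\phi$ and $f$ are even, the same holds with $k=1$. In each case the constant is optimal over the stated class of densities.
\end{theorem}
\begin{proof}
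Let $\sigma$ be the image of $|\nabla f|^pd\mu$ under $\nabla f/|\nabla f|$. Then $\mathcal E_{p,\mu}(f)=\mathcal E_p(\sigma)$, and the first inequality is \eqref{e:jensen}. For the second we may assume that $\phi^{1/p}f$ does not vanish almost everywhere. Let $Z\in\conbod$ be symmetric with volume $\kappa_n$. Apply Proposition~\ref{p:PS} with $\Omega=\{\phi>t\}$, and then the Sobolev inequality to $f^\star$. Since $1-p/p^*=p/n$, this gives
$$\int_{\{\phi>t\}}h_Z(\nabla f)^p\,dx\geq k^{-p/n}S_{n,p}^p\,\big\|\chi_{\{\phi>t\}}|f|^p\big\|_{p^*/p}.$$
Integrating over $t>0$ and using Minkowski's integral inequality in $L^{p^*/p}$, we obtain
$$\int h_Z^p\,d\sigma\geq k^{-p/n}S_{n,p}^p\,\big\|\phi^{1/p}f\big\|_{p^*}^p.$$
Lemma~\ref{l:dual} now yields the second inequality.

For optimality, let $f$ be radial; such functions suffice to approach the constant $S_{n,p}$. If $\phi=1$, then $\mathcal E_{p,\mu}(f)=\|\nabla f\|_p$. If $\phi=\chi_{\{x_1>0\}}$, then $\mathcal E_{p,\mu}(f)=2^{-1/p}\|\nabla f\|_p$ and $\|\phi^{1/p}f\|_{p^*}=2^{-1/p^*}\|f\|_{p^*}$. As $1/p-1/p^*=1/n$, neither constant can be improved.
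\end{proof}

\end{document}
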